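\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ol}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\f}{\varphi}
\newcommand{\proj}{\mathbb P}
\newcommand{\pu}{\mathbb P^1}
\newcommand{\ratcurves}{\mathrm{RatCurves}^n(X)}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\cone}{NE}

\begin{document}

\title{Fano manifolds with an extremal ray of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreatta and Occhetta showed that an extremal ray $R$ of a Fano manifold $X$ of
Picard number at least two satisfies $i_X+l(R)\le \dim\Exc(R)+2$, and they
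classified the cases of equality when $R$ is not small. We give a short proof of
both results. It treats all types of contraction at once, so it covers small rays
as well. The only classification theorem for Fano manifolds that it uses is the
numerical characterization of projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold} of dimension $n$, that is, a complex projective
manifold with $-K_X$ ample. Its {\sf pseudoindex} $i_X$ is the least value of
$-K_X\cdot C$ on rational curves $C\subset X$. It is at least the {\sf index}
$r_X$, the greatest integer dividing $K_X$ in the Picard group. The {\sf length}
$l(R)$ of an extremal ray $R$ is the least value of $-K_X\cdot C$ on rational
curves with class in $R$, and these curves sweep out the {\sf exceptional locus}
$\Exc(R)$.

Wi\'sniewski \cite{Wi90} introduced the pseudoindex in his work on a conjecture of
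Mukai, and showed that $2i_X\le n+2$ as soon as the Picard number $\rho_X$ is at
least two. Under the same assumption Andreatta and Occhetta \cite{AO} obtained,
for every extremal ray $R$, the sharper bound
\begin{equation}
i_X+l(R)\le \dim\Exc(R)+2, \tag{$*$}
\end{equation}
and they described the case of equality as follows.

\begin{theorem}[{\cite[Theorem 1.1]{AO}}]\label{main}
Suppose that $\rho_X\ge2$ and that equality holds in $(*)$ for a ray $R$ which is
of fiber type or divisorial. Then $X$ is a product $\proj^k\times\proj^{n-k}$, or
the blow up of $\proj^n$ along a linear subspace $\proj^t$ with
$0\le t\le\frac{n-3}{2}$.
\end{theorem}

In \cite{AO} the fiber type case is referred to Occhetta's characterization of
products of projective spaces \cite{Oc}. The divisorial case combines a
characterization of smooth blow ups \cite{AO02}, a study of the reducible cycles
in a Chow family, the proof of the main theorem of \cite{Ke}, and Lazarsfeld's
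theorem on images of projective space \cite{La}. Small rays are left open there,
unless $i_X$ is replaced by $r_X$.

We prove $(*)$ and Theorem \ref{main} using only basic Mori theory, textbook facts
on vector bundles, and the characterization of $\proj^d$ by its pseudoindex
(Theorem \ref{cms}). This last input is itself a consequence of Theorem
\ref{main}, see Remark \ref{needed}. The type of $R$ plays no role in the
argument, which gives the following statement.

\begin{theorem}\label{all}
Suppose that $\rho_X\ge2$ and that equality holds in $(*)$ for an extremal ray $R$
of any type. Put $e=\dim\Exc(R)$ and $k=n-i_X+1$. Then $e\ge k$ and
$$X\simeq\proj_{\proj^k}\bigl(\Ol^{\oplus e-k+1}\oplus\Ol(1)^{\oplus n-e}\bigr).$$
\end{theorem}

This also contains \cite[Theorem 1.2]{AO}, where the hypothesis is
$r_X+l(R)=e+2$, because $(*)$ then forces $r_X=i_X$. We do not consider the
further results of \cite{AO} on the case $i_X+l(R)=e+1$.

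The proof has three parts. A dimension count gives $(*)$ and, in case of equality,
a second contraction $\psi:X\to Z$ with fibers of dimension $i_X-1$ (Section 4).
This contraction is a projective bundle: we trivialize it on a local Galois cover
by joining sections with lines, and the trivialization descends because an
automorphism of finite order of $\proj^d$, other than the identity, acts
nontrivially on some invariant line (Section 3). Finally, one computation over a
rational curve of $Z$ identifies both $Z$ and the bundle (Section 5).

The plan of finding a projective bundle first and its base afterwards goes back to
Wi\'sniewski \cite{Wi91b}, and it is used for \cite[Theorem 1.2]{AO}. In those
places the index supplies a relative hyperplane class. For the pseudoindex the
closest works are those of Fujita \cite{Fu} and Watanabe \cite{Wa}. The latter
follows this plan when $2i_X=n+1$, relying on \cite{AO02}, \cite{La}, \cite{Fu}
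and the projective bundle criterion of H\"oring and Novelli
\cite[Theorem 1.3]{HN}. Proposition \ref{bundle} below is that criterion. Our
proof shares with \cite{HN} the use of lines through a section, an idea of Mori,
but it needs no characterization of projective space among singular varieties.
Section 4 condenses the count of \cite{AO} and standard arguments with ruled
surfaces, as in \cite{ACO} and \cite{Oc}. The use of minimal sections in Section 5
comes from \cite[Lemme 2.5]{BCDD} and the proof of \cite[Theorem 1.2]{AO}.

\section{Background material}

We list here the results that we quote. Throughout, $X$ is a Fano manifold of
dimension $n$. Since $X$ is smooth, for a morphism of varieties $g:W\to X$ and a
subvariety $F\subset X$, every irreducible component $W'$ of $g^{-1}(F)$ satisfies
\begin{equation}\label{dim}
\dim W'\ge\dim W+\dim F-n.
\end{equation}

\subsection{Fano-Mori contractions}
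Each extremal ray $R$ of the cone of curves $\cone(X)$ has a {\sf contraction}
$\f:X\to Y$. This is a morphism with connected fibers onto a normal projective
variety of Picard number $\rho_X-1$, contracting exactly the curves with class in
$R$. Its fibers of positive dimension, called {\sf nontrivial}, have union
$\Exc(R)$ (see \cite{Ka}). The ray is of {\sf fiber type}, {\sf divisorial} or
{\sf small} according as $\Exc(R)$ has codimension zero, one or more. The
contraction of one ray is finite on the fibers of the contraction of any other.

\begin{proposition}[{\cite[Theorem 0.4]{Io}, \cite[Theorem 1.1]{Wi91a}}]\label{iw}
Every irreducible component of a nontrivial fiber of $\f$ has dimension at least
$n-\dim\Exc(R)+l(R)-1$.
\end{proposition}

\subsection{Families of rational curves}
Any two points of $X$ are joined by a chain of rational curves \cite{Ca},
\cite{KMM}. A {\sf family of rational curves} is an irreducible component $V$ of
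$\ratcurves$; it carries a universal $\pu$-bundle $U\to V$ with a map $U\to X$. We
write $V^{(2)}=U\times_VU$ for the variety of curves of $V$ with two marked points,
and $q_1,q_2:V^{(2)}\to X$ for the evaluations.

\begin{proposition}[{\cite[II.1, II.2, II.5]{Ko}}]\label{curves}
Let $C$ be a member of $V$.
\begin{itemize}
\item[(a)] $\dim V^{(2)}\ge n-K_X\cdot C-1$.
\item[(b)] A limit of members of $V$ in the Chow variety is a connected effective
cycle with rational components, numerically equivalent to $C$. A closed subset of
$V$ is proper if all limits of its members are irreducible and reduced.
\item[(c)] {\rm (Bend and break)} Over a closed subset of $V$ which is proper, the
map $(q_1,q_2)$ has finite fibers outside the diagonal of $X\times X$.
\end{itemize}
\end{proposition}

\subsection{Projective spaces and bundles}

\begin{theorem}[\cite{CMS}, \cite{Ke}]\label{cms}
A Fano manifold of dimension $d$ and pseudoindex at least $d+1$ is isomorphic to
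$\proj^d$.
\end{theorem}

By a {\sf $\proj^d$-bundle} we mean a projective morphism which is locally trivial
with fiber $\proj^d$ in the analytic topology. Since $H^2(\proj^k,\Ol^*)=0$, every
$\proj^d$-bundle over $\proj^k$ is the bundle $\proj(\E)$ of one dimensional
quotients of a vector bundle $\E$. For $k=1$, $\E$ is a sum of line bundles.

\begin{proposition}[{\cite[Theorem I.3.2.1]{OSS}}]\label{trivial}
A vector bundle on $\proj^k$ which is trivial on every line is trivial.
\end{proposition}

\section{A technical result}

\begin{proposition}\label{bundle}
Let $\psi:X\to Z$ be the contraction of an extremal ray of length at least $d+1$,
and suppose that all its fibers have dimension $d\ge1$. Then $\psi$ is a
$\proj^d$-bundle. In particular $Z$ is smooth.
\end{proposition}

\noindent{\bf Proof.}\quad
Let $Z^0\subset Z$ be a smooth dense open set over which $\psi$ is smooth. By
adjunction and Theorem \ref{cms} the fibers over $Z^0$ are projective spaces.
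Their lines are free curves of anticanonical degree $d+1$, and they form an open
subset of a family $V$. By the assumption on the length and Proposition
\ref{curves}(b), $V$ is proper.

Fix $z\in Z$. We work over the analytic germ $(Z,z)$, shrinking representatives
when needed. A {\sf cover} is a finite surjective map $(S,o)\to(Z,z)$ from a normal
germ, and $S^0\subset S$ denotes the preimage of $Z^0$. Finitely many covers are
always dominated by a single Galois cover.

For every $x\in\psi^{-1}(z)$ there are a cover $S$ and a map $p:S\to X$ over $Z$
with $p(o)=x$. Indeed, choose $d$ functions near $x$ whose common zero set meets
$\psi^{-1}(z)$ only at $x$. A component of this set through $x$ is finite over
$(Z,z)$ and has dimension at least $n-d=\dim Z$, so its normalization is a cover.

\medskip
\noindent{\bf Step 1}\quad {\it For $0\le r\le d$ there are a cover $S$ and a map
$g:S\times\proj^r\to X$ over $Z$ which, for $s\in S^0$, embeds
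$\{s\}\times\proj^r$ linearly in a fiber of $\psi$.}

\medskip
We have just seen the case $r=0$. Suppose that $g$ is given for some $r<d$, and
pick $x\in\psi^{-1}(z)$ outside $g(\{o\}\times\proj^r)$. Passing to a further
cover, we have $p:S\to X$ with $p(o)=x$, and then
$p(s)\notin g(\{s\}\times\proj^r)$ for all $s$. Consider
$$W=\{(s,u,v)\in S\times\proj^r\times V^{(2)}\ :\ q_1(v)=p(s),\ q_2(v)=g(s,u)\}.$$
The projection $W\to S\times\proj^r$ is finite by Proposition \ref{curves}(c). It
is bijective over $S^0$, since two points of $\proj^d$ lie on exactly one line. As
$S\times\proj^r$ is normal, the component of $W$ which dominates it maps
isomorphically onto it.

Pulling back the universal family, we get a $\pu$-bundle $J\to S\times\proj^r$, a
map $J\to X$ over $Z$, and two sections on which this map is given by $p$ and by
$g$. The sections are therefore disjoint, so $J=\proj(\Ol\oplus N)$, where $N$ is
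the conormal bundle of the first one. For $s\in S^0$ the fiber $J_s$ is the blow up
at $p(s)$ of the linear span of $p(s)$ and $g(\{s\}\times\proj^r)$, with the first
section as exceptional divisor. Hence $N$ restricts to $\Ol(1)$ on
$\{s\}\times\proj^r$ for these $s$, and so for all $s$. Since $S$ is a germ, $N$ is
the pull back of $\Ol_{\proj^r}(1)$.

Thus $J$ is the product of $S$ and the blow up of $\proj^{r+1}$ at a point. The map
$J\to X$ is constant on the fibers of the blow down, so it factors through a map
$S\times\proj^{r+1}\to X$, which has the required property.

\medskip
\noindent{\bf Step 2}\quad {\it Descent to $Z$.}

\medskip
Take $r=d$ and assume, as we may, that $S$ is Galois with group $\Gamma$. The
bundle $g^*(-K_X)$ restricts to $\Ol(d+1)$ on $\{s\}\times\proj^d$ for $s\in S^0$,
hence for all $s$. So $S\times\proj^d\to S\times_ZX$ is finite. Being an
isomorphism over $S^0$, it is the normalization of the unique component dominating
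$S$. The action of $\Gamma$ therefore lifts to an action
$$\gamma(s,u)=(\gamma s,\,a_\gamma(s)u),\qquad a_\gamma:S\to \mathrm{PGL}_{d+1},$$
which leaves $g$ invariant. Over $(Z,z)$ the induced map
$(S\times\proj^d)/\Gamma\to X$ is finite and generically bijective, so it is an
isomorphism.

We claim that $a_\gamma(o)=1$ for all $\gamma$. Since $\Gamma$ fixes $o$, the
element $a_\gamma(o)$ has finite order and is diagonalizable. If it is not the
identity, two eigenvectors with different eigenvalues span a line
$\ell\subset\{o\}\times\proj^d$ on which $\gamma$ acts nontrivially. Then
$\ell\to g(\ell)$ has degree at least two. So $g(\ell)$ is a rational curve
contracted by $\psi$ of anticanonical degree at most $(d+1)/2$, a contradiction.

Lift each $a_\gamma$ to $\mathrm{SL}_{d+1}$ so that $a_\gamma(o)=I$. Such lifts are
unique, so the relation $a_{\eta\gamma}(s)=a_\eta(\gamma s)a_\gamma(s)$ still
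holds. The matrix $b(s)=\sum_{\eta\in\Gamma}a_\eta(s)$ is invertible near $o$ and
satisfies $b(\gamma s)a_\gamma(s)=b(s)$. Hence, in the coordinates $(s,b(s)u)$, the
group acts only on the first factor, and over $(Z,z)$ we obtain
$X\simeq(S/\Gamma)\times\proj^d=Z\times\proj^d$. \qed

\section{The bound on the length}

From now on $\rho_X\ge2$, the morphism $\f:X\to Y$ is the contraction of an
extremal ray $R$, and $A$ is the pull back to $X$ of an ample divisor on $Y$. We
put
$$E=\Exc(R),\qquad e=\dim E,\qquad k=n-e+l(R)-1.$$
By Proposition \ref{iw} the components of the nontrivial fibers of $\f$ have
dimension at least $k$. Inequality $(*)$ reads $i_X-1+k\le n$, so in case of
equality $k$ is the number appearing in Theorem \ref{all}.

\begin{proposition}\label{bound}
Inequality $(*)$ holds. If it is an equality, then $\rho_X=2$, and the contraction
$\psi:X\to Z$ of the second ray maps $E$ onto $Z$ and has all fibers of dimension
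$n-k=i_X-1\ge1$.
\end{proposition}

\noindent{\bf Proof.}\quad
Fix a nontrivial fiber $\f^{-1}(y)$; it is not all of $X$, since $\rho_X\ge2$. By
rational chain connectedness some rational curve meets this fiber without lying in
it. Let $C$ be such a curve of least anticanonical degree, $V$ a family containing
$C$, and $F$ a component of $\f^{-1}(y)$ meeting $C$.

A limit of members of $V$ meeting $F$ is connected, meets $F$, and has positive
degree on $A$. So one of its components meets $\f^{-1}(y)$ without lying in it, and
by the choice of $C$ this component is the whole cycle. By Proposition
\ref{curves}(b), the closed subset of $V$ parametrizing curves which meet $F$ is
proper. Let $Q$ be an irreducible component of $q_1^{-1}(F)\subset V^{(2)}$; it is
a projective variety.

Let $B\subset Q$ be an irreducible curve. Over its normalization the universal
family is a ruled surface with two sections, and their difference is numerically a
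multiple of a fiber. Pushing forward to $X$ we get
\begin{equation}\label{ruled}
q_{2*}B\equiv q_{1*}B+\beta C,\qquad [q_{1*}B]\in R,\quad \beta\ge0,
\end{equation}
where the sign of $\beta$ is found by intersecting with $A$. In particular, if
$q_2$ contracts $B$ then so does $q_1$. By Proposition \ref{curves}(c), $q_2|_Q$
thus has finite fibers over $X\setminus F$. Moreover $q_2(Q)\not\subset F$, because
$q_2(Q)$ is a union of members of $V$. Using (\ref{dim}) and Proposition
\ref{curves}(a) we obtain
$$n\ \ge\ \dim Q\ \ge\ -K_X\cdot C-1+\dim F\ \ge\ i_X-1+k,$$
which is $(*)$.

Suppose that equality holds. Then $\dim F=k$ and $q_2(Q)=X$. Every curve of $X$ is
the image of a curve of $Q$, so by (\ref{ruled}) the cone $\cone(X)$ is spanned by
$R$ and $[C]$. Let $\psi:X\to Z$ contract the ray of $[C]$, and let $G$ be an
irreducible component of a fiber of $\psi$. A general point of $G$ lies on a member
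of $V$ meeting $F$. This curve is contracted by $\psi$, so it lies in $G$. Hence
$G\cap F$ is nonempty. It is also finite, so $\dim G\le n-k$ by (\ref{dim}).
Furthermore $\psi|_F$ is finite and surjective, so $\dim Z=k$ and $\dim G\ge n-k$.
Finally $n-k\ge1$ because $F\ne X$. \qed

\section{The border case}

\noindent{\bf Proof of Theorem \ref{all}.}\quad
Put $d=n-k$, $c=n-e$ and $m=e-k$, so that
$$d=m+c,\qquad l(R)+c=k+1.$$
By Propositions \ref{bound} and \ref{bundle}, $\psi:X\to Z$ is a $\proj^d$-bundle
over a projective manifold of dimension $k$ and Picard number one. Since the
nontrivial fibers of $\f$ have dimension at least $k$, we have
$0\le\dim\f(E)\le m$. As $\f$ is finite on the fibers of $\psi$, it follows that
\begin{equation}\label{slice}
\dim\bigl(E\cap\psi^{-1}(z)\bigr)\le m\qquad\text{for every }z\in Z.
\end{equation}

\medskip
\noindent{\bf Step 1}\quad {\it The base is $\proj^k$.}

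\medskip
Let $D\subset Z$ be any rational curve; there is at least one, the image of a
rational curve in $R$. Pulling back $\psi$ to the normalization of $D$ we get a
finite map
$$\nu:P=\proj_{\pu}\bigl(\Ol(a_0)\oplus\dots\oplus\Ol(a_d)\bigr)\longrightarrow X,
\qquad 0=a_0\le\dots\le a_d.$$
Let $\mu$ be the number of indices with $a_j=0$. The nef cone of $P$ is spanned by
the tautological class $\xi$ and the class $h$ of a fiber, and the curves of
$\xi$-degree zero sweep out $P_0=\proj(\Ol^{\oplus\mu})=\pu\times\proj^{\mu-1}$.

We claim that
\begin{equation}\label{locus}
\nu^{-1}(E)=P_0.
\end{equation}
The left side is not empty, since $\psi(E)=Z$. By (\ref{dim}) the preimage of a
nontrivial fiber of $\f$ has dimension at least $(d+1)+k-n=1$ at each of its
points. So $\nu^{-1}(E)$ is the union of the curves of $\nu^*A$-degree zero. Thus
$\nu^*A$ is nef and not ample, and it is positive on lines in the fibers of
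$P\to\pu$. It is therefore a positive multiple of $\xi$, which proves
(\ref{locus}).

By (\ref{slice}) and (\ref{locus}) we have $\mu\le m+1$, so at least $c$ of the
$a_j$ are positive. Let $\sigma=\pu\times\{\mathrm{pt}\}\subset P_0$; its image is
a rational curve with class in $R$. Intersecting
$\nu^*(K_X-\psi^*K_Z)=-(d+1)\xi+(\sum a_j)h$ with $\sigma$ gives
\begin{equation}\label{degree}
-K_Z\cdot D=-K_X\cdot\nu_*\sigma+\sum a_j\ \ge\ l(R)+c\ =\ k+1.
\end{equation}
Hence $Z$ is Fano, and $Z\simeq\proj^k$ by Theorem \ref{cms}.

\medskip
\noindent{\bf Step 2}\quad {\it The bundle splits.}

\medskip
If $D$ is a line then (\ref{degree}) is an equality, so $\mu=m+1$ and the positive
$a_j$ are equal to $1$. Write $X=\proj(\E)$ and twist $\E$ so that
$$\E|_D\simeq\Ol^{\oplus m+1}\oplus\Ol(1)^{\oplus c}$$
for one line $D$. The same then holds for all lines, since $\deg\E|_D$ does not
depend on $D$.

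By (\ref{locus}), $E$ meets every fiber of $\psi$ in a linear space of dimension
$m$. In the Grassmann bundle of $m$-planes in the fibers of $\psi$, those contained
in $E$ thus form a closed subset which maps bijectively onto $Z$. By Zariski's main
theorem this subset is a section. So there is an exact sequence of vector bundles
$$0\longrightarrow\K\longrightarrow\E\longrightarrow\Qq\longrightarrow0$$
with $E=\proj(\Qq)$. By (\ref{locus}) again, on every line $\E\to\Qq$ is the
projection onto $\Ol^{\oplus m+1}$, whose kernel is $\Ol(1)^{\oplus c}$.
Proposition \ref{trivial} shows that $\Qq$ and $\K(-1)$ are trivial. The sequence
splits because $H^1(\proj^k,\Ol(1))=0$, and
$\E\simeq\Ol^{\oplus m+1}\oplus\Ol(1)^{\oplus c}$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}\quad
If $e=n$, Theorem \ref{all} gives $X\simeq\proj^k\times\proj^{n-k}$. If $e=n-1$, it
gives $X\simeq\proj_{\proj^k}(\Ol^{\oplus t+1}\oplus\Ol(1))$ with
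$t=e-k=i_X-2\ge0$. This is the blow up of $\proj^n$ along a linear $\proj^t$. From
$2i_X\le i_X+l(R)=n+1$ we get $t\le\frac{n-3}{2}$. \qed

\begin{example}
Equality in $(*)$ occurs with exceptional loci of every codimension. Let $m,c\ge0$
with $m+c\ge1$, let $k\ge m+2c$, and let
$X=\proj_{\proj^k}(\Ol^{\oplus m+1}\oplus\Ol(1)^{\oplus c})$. If $\xi$ is the
tautological class and $h$ is the pull back of a hyperplane, then
$$-K_X=(m+c+1)\xi+(k+1-c)h.$$
So $X$ is Fano with $i_X=m+c+1$. The ray on which $\xi$ vanishes has length $k+1-c$
and exceptional locus $\proj^k\times\proj^m$, of codimension $c$.
\end{example}

\begin{remark}\label{needed}
Theorem \ref{main} implies Theorem \ref{cms}. Let $M$ be a Fano manifold of
dimension $d$ with $i_M\ge d+1$. By Proposition \ref{iw} an extremal ray of $M$ has
length $d+1$ and is contracted by the map to a point, so $\rho_M=1$ and $i_M=d+1$.
Both rays of $M\times M$ are then of fiber type and give equality in $(*)$. By
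Theorem \ref{main}, $M\times M$ is a product of two projective spaces, and so
$M\simeq\proj^d$.
\end{remark}

\end{document}
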